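\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ps}{\mathrm{ps}}
\newcommand{\pc}{\mathrm{pc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Chaotic and periodic light rays in the C-metric\\ with cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we study light rays in the anti-de Sitter C-metric, continued by reflection at conformal infinity. The null geodesic equations are integrable, but the Carter-like quantity $Q$ jumps at a reflection by an explicit amount. We prove that the resulting motion is chaotic for every non-zero acceleration, with or without charge and rotation. Without rotation, the homoclinic rays having one reflection are given by a quadratic equation. If the acceleration is also slow, chaos occurs at every impact parameter carried by the photon surface, apart from at most a discrete set. We also classify the periodic orbits on the photon surface of the vacuum C-metric, for any cosmological constant.
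\end{abstract}

\section{Introduction}\label{intro}

Light rays give a direct picture of the field of a black hole, and they govern the high-frequency behaviour of waves around it. In anti-de Sitter (AdS) space a ray can reach conformal infinity in finite coordinate time, so the geodesic equations alone do not determine its long-term motion. Under the usual boundary conditions it is reflected. Singularities of Klein--Gordon fields travel along the resulting broken null geodesics \cite{Vasy,GW}, and null geodesics through the bulk locate the bulk-cone singularities of holographic correlators \cite{HLR,Dodelson}. Here we study these broken rays around an accelerating black hole.

Accelerating black holes are described by the C-metric \cite{KW}. It can be given charge, rotation and a cosmological constant within the Pleba\'nski--Demia\'nski family \cite{GP}. The global structure of the AdS solution was worked out in Refs.~\cite{DL,POK}. For slow acceleration there is a single black hole, and for faster acceleration there is also an acceleration horizon, which meets conformal infinity.

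The null geodesic equations separate throughout this family, giving a Carter-like constant $Q$. Photon regions and shadows were found in Ref.~\cite{GPL}, and the photon surface was described by Gibbons and Warnick \cite{GibbonsWarnick}. Frost and Perlick \cite{FP} and Frost \cite{Frost} studied lensing. Our starting point is the work of Lim \cite{Lim}, who classified the null geodesics of the (A)dS C-metric by the parameters $\eta=\Phi^2/Q$ and $\xi=E^2/Q$, where $E$ is the energy and $\Phi$ the angular momentum. He also solved the equations in elliptic functions, and found examples of periodic orbits on the photon surface numerically. More recently, Faraji and Hackmann \cite{FH} gave Weierstrass solutions and computed closure curves for such orbits in the Ricci-flat case. Chaos has been reported for massive particles \cite{CWJ}, and Lu and Wu \cite{LW} present the C-metric as a spacetime where massive motion is non-integrable while that of light is integrable. To our knowledge, the effect of reflection at infinity on this integrability has not been examined.

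In this paper we show that reflection destroys it. Every accelerating AdS black hole of the family in Sec.~\ref{EOM}, with any admissible charge and spin, has transverse homoclinic rays (Theorem~\ref{thm:rot}). It therefore has trapped rays with arbitrary symbolic itineraries and positive topological entropy, and no analytic quantity can replace $Q$. The acceleration need not be small. Without rotation we find the exact range of impact parameters having a homoclinic ray with one reflection (Theorem~\ref{thm:one}). For slow acceleration we then obtain chaos on the whole range carried by the photon surface, outside a discrete set (Theorem~\ref{thm:slow}). Finally, we replace the numerical examples of periodic orbits by a classification (Theorem~\ref{thm:periodic}). The dynamical tools are classical, and are credited where they are used.

The paper is arranged as follows. Sec.~\ref{EOM} sets out the metric and derives the law of reflection. Sec.~\ref{passage} describes the motion near a spherical photon orbit and the consequences of a homoclinic ray. The parameter ranges in which such rays exist are found in Sec.~\ref{ranges}. Periodic orbits are treated in Sec.~\ref{closed}, and we conclude in Sec.~\ref{conclusion}.

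\section{The C-metric and the law of reflection}\label{EOM}

We write the accelerating Kerr--Newman--AdS solution as
\begin{subequations}\label{metric}
\begin{align}
\dif s^2&=\frac{1}{A^2(x-y)^2}\left[-\frac{F}{\Sigma}(\dif t+\sigma x^2\dif\phi)^2+\frac{\Sigma\,\dif y^2}{F}+\frac{\Sigma\,\dif x^2}{G}+\frac{G}{\Sigma}(\dif\phi-\sigma y^2\dif t)^2\right],\\
F(y)&=(y^2-1)P(y)+k(1+\sigma^2y^2),\qquad G(x)=(1-x^2)\left[P(x)-k\sigma^2x^2\right],\\
P(x)&=1+2mAx+(a^2+e^2)A^2x^2,\qquad \Sigma=1+\sigma^2x^2y^2.
\end{align}
\end{subequations}
Here $m>0$, $A>0$, $a$ and $e$ are the mass, acceleration, spin and charge parameters, and
\[
\sigma=aA,\qquad k=\frac{1}{A^2\ell^2},\qquad \Lambda=-\frac{3}{\ell^2}.
\]
This is the Boyer--Lindquist form of Ref.~\cite{GP}, with acceleration parameter $-A$, after the substitution $x=\cos\vartheta$, $y=-1/(Ar)$, $t=A(t_{\rm BL}-a\phi)$. For $a=e=0$ it is the metric of Ref.~\cite{Lim}.

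Until Sec.~\ref{closed} we take $k>0$ and make two assumptions:
\begin{equation}\label{assume}
P_0\equiv P(-1)>k\sigma^2,\qquad F\text{ has a zero in }y<-1.
\end{equation}
The first says that $G'(-1)>0$. The second says that there is a black hole, whose horizon $y_h$ is the largest such zero. For $a=e=0$ the assumptions reduce to $2mA<1$. Since $F(y_h)=0$, we have $P(y_h)<0<P_0$. Convexity of $P$ then gives
\begin{equation}\label{convex}
P\le P_0\ \text{ on }[y_h,-1],\qquad P\ge P_0\ \text{ on }[-1,\infty).
\end{equation}
In particular $G>0$ on $(-1,1)$. The exterior region is the set of points with $-1<x<1$ and $y_h<y<x$ for which $F>0$ on $(y_h,y]$. Since $F(-1)>0$, it always borders on part of conformal infinity, $x=y$.

Let $E=-p_t>0$ and $\Phi=p_\phi$. In a Mino-like parameter $\lambda$, null geodesics are the zero-level orbits of
\begin{equation}\label{H}
\mathcal H=\frac12\left(Gp_x^2+\frac{N^2}{G}+Fp_y^2-\frac{M^2}{F}\right),\qquad N=\Phi+\sigma Ex^2,\quad M=E-\sigma\Phi y^2.
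\end{equation}
We fix $E$ and $\Phi$ and study the reduced motion on the three-dimensional level $\mathcal H=0$. The axial angular momentum $j=\Phi+\sigma E$ will be non-zero, so the rays never meet the conical singularities at $x=\pm1$. The separation constant is
\[
Q=Gp_x^2+\frac{N^2}{G}=\frac{M^2}{F}-Fp_y^2 .
\]
The velocities $u=\dif x/\dif\lambda=Gp_x$ and $v=\dif y/\dif\lambda=Fp_y$ obey
\begin{equation}\label{XY}
u^2=X(x)\equiv QG-N^2,\qquad v^2=Y(y)\equiv M^2-QF,
\end{equation}
together with $\dif u/\dif\lambda=X'/2$ and $\dif v/\dif\lambda=Y'/2$.

These equations are regular at $x=y$, where
\[
B\equiv F(x)+G(x)=k(1+\sigma^2x^4)>0 .
\]
Hence the boundary is timelike. A reflection keeps the ray null and preserves the tangential momenta $E$, $\Phi$ and $p=p_x+p_y$. In terms of $p$ and the normal velocity $\nu=u-v$, we have on the boundary
\begin{equation}\label{nu}
p_x=\frac{Fp+\nu}{B},\qquad p_y=\frac{Gp-\nu}{B},\qquad
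\nu^2=B\left(\frac{M^2}{F}-\frac{N^2}{G}\right)-FGp^2 .
\end{equation}
The ray arrives with $\nu<0$ and leaves with $\nu$ reversed. Substituting $p_x$ into $Q$, the values $Q_-$ before and $Q_+$ after the reflection are related by
\begin{equation}\label{jump}
Q_+-Q_-=\frac{4FG}{B^2}\,p\,|\nu| .
\end{equation}
So $Q$ survives a reflection only when $p=0$. In the $(\eta,\xi)$-plane of Ref.~\cite{Lim}, each reflection moves the photon along a line through the origin.

We shall also use the polynomial identity
\begin{equation}\label{ident}
X(x)-Y(x)=k(Q-Q_b)(1+\sigma^2x^4),\qquad Q_b=\frac{E^2+\Phi^2}{k},
\end{equation}
which has two consequences.
\begin{itemize}
\item[(i)] If $\nu=0$ at a boundary point, then $X\equiv Y$. Thus $x$ and $y$ solve the same equation with the same initial data, and the ray lies in the boundary. Rays from the interior therefore always meet the boundary transversally, and any finite piece of a broken ray depends analytically on its initial data and on the parameters.
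\item[(ii)] If $Q<Q_b$, then $|v|>|u|$ wherever $x=y$. While $v$ keeps one sign, $x-y$ can therefore vanish at most once.
\end{itemize}

\section{Motion near a spherical photon orbit}\label{passage}

\subsection{The passage map}

Put $W(y)=M^2/F$, so that $Y=F(W-Q)$. Suppose that $E$ and $\Phi$ satisfy the following conditions, which we verify in Sec.~\ref{ranges}.
\begin{itemize}
\item[(S1)] $M>0$ on $[y_h,-1]$, and $W$ attains its minimum $Q_c$ over $(y_h,-1]$ at a single point $y_\ps<-1$, with $W''(y_\ps)>0$.
\item[(S2)] For $Q=Q_c$, the polynomial $X$ has simple zeros $x_1<x_2$ in $(-1,1)$ and is positive between them.
\end{itemize}
There is then a periodic orbit $\Gamma$ of the reduced system, with $y=y_\ps$ and with $x$ oscillating between $x_1$ and $x_2$.

Write $\eps=Q-Q_c$. For small $|\eps|$ the polar motion has an analytic period $K(\eps)$. Let $\theta\in\mathbb R/\mathbb Z$ be its phase, so that $\dif\theta/\dif\lambda=1/K$. Choose $y_s\in(y_\ps,-1)$ such that $z=\sqrt{W-Q_c}$ is an analytic coordinate on $[y_\ps,y_s]$. We use $(\eps,\theta)$ as coordinates on the two sections
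\[
\cI=\{y=y_s,\ v<0\},\qquad \cO=\{y=y_s,\ v>0\}.
\]

A ray crossing $\cI$ with $\eps<0$ falls into the black hole. If $\eps=0$ it approaches $\Gamma$. The circle $\eps=0$ in $\cI$ thus lies in the stable manifold of $\Gamma$, and the corresponding circle in $\cO$ lies in the unstable manifold. If $\eps>0$ the ray turns at $z=\sqrt\eps$ and reaches $\cO$ at $(\eps,\theta+\Psi(\eps))$, where
\[
\Psi(\eps)=\frac{2I(\eps)}{K(\eps)},\qquad I(\eps)=\int_{\sqrt\eps}^{z_s}\frac{f(z)\,\dif z}{\sqrt{z^2-\eps}},\qquad f=\frac{1}{\sqrt F}\frac{\dif y}{\dif z}>0,
\]
and $z_s=z(y_s)$. Substituting $z=\sqrt\eps\cosh\chi$ and differentiating, we find
\[
\eps I'(\eps)=-\frac{z_sf(z_s)}{2\sqrt{z_s^2-\eps}}+\frac12\int_0^{\sqrt{z_s^2-\eps}}f'\big(\sqrt{\zeta^2+\eps}\big)\,\dif\zeta\ \longrightarrow\ -\frac{f(0)}2
\]
as $\eps\to0^+$. In particular $I=O(|\log\eps|)$, and so
\begin{equation}\label{twist}
\lim_{\eps\to0^+}\eps\Psi'(\eps)=-\frac{f(0)}{K(0)}<0 .
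\end{equation}
For small $\eps$, the number $\Psi$ of polar oscillations therefore increases monotonically to infinity as $\eps\to0^+$.

\subsection{Homoclinic rays and itineraries}

A \emph{homoclinic ray} leaves $\cO$ with $\eps=0$ and, after finitely many reflections, enters $\cI$ with $\eps=0$. Following the nearby rays gives an analytic local map $R:(\eps,\theta)\mapsto(\eps',\theta')$ from $\cO$ to $\cI$. The ray is \emph{transverse} if $\partial\eps'/\partial\theta\ne0$ there, that is, if the stable and unstable manifolds cross transversally along it.

The next statement is a form of the Smale--Birkhoff theorem with an infinite alphabet, as in Moser \cite{Moser}. We include a proof, since it is short in these coordinates.

\begin{proposition}\label{prop:code}
Suppose that $\Gamma$ has a transverse homoclinic ray.
\begin{itemize}
\item[(a)] There is an $n_0$ such that every sequence of integers $n_i\ge n_0$, $i\in\mathbb Z$, is realised by a trapped ray. This ray alternately follows the homoclinic ray and makes $n_i+O(1)$ polar oscillations near $\Gamma$. Periodic sequences give periodic orbits of the reduced system. The return map contains the full shift on $d$ symbols for every $d$, and the broken flow has positive topological entropy.
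\item[(b)] For every $L\ge1$ there are rays which follow the homoclinic ray $L$ times and then fall into the black hole.
\item[(c)] Any real-analytic function on $\mathcal H=0$ that is conserved along broken rays is constant in a neighbourhood of $\Gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
By transversality, $(\eps,\eps')$ are local coordinates on the domain of $R$. Write $\theta=\theta_{\rm out}(\eps,\eps')$ and $\theta'=\theta_{\rm in}(\eps,\eps')$, with real-valued analytic lifts. A sequence of small $\eps_i>0$ gives the successive passages of a ray precisely when
\begin{equation}\label{chain}
\Psi(\eps_i)=n_i+\theta_{\rm out}(\eps_i,\eps_{i+1})-\theta_{\rm in}(\eps_{i-1},\eps_i),\qquad n_i\in\mathbb Z .
\end{equation}
Let $C>0$ be a Lipschitz constant for both lifts in the maximum norm. By \eqref{twist}, we can choose $\delta$ with $\Psi'\le-4C$ on $(0,\delta]$. Choose $n_0$ so that the right side of \eqref{chain} exceeds $\Psi(\delta)$ whenever $n_i\ge n_0$ and the arguments lie in $[-\delta,\delta]$. Applying $\Psi^{-1}$ then turns \eqref{chain} into a fixed-point equation on $[0,\delta]^{\mathbb Z}$, with contraction constant $\frac12$ in the supremum norm. It has a unique solution, and all its entries are positive.

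The same estimate shows that if two sequences agree for $|i|\le L$, their values of $(\eps_0,\eps_1)$ differ by at most $2^{-L}\delta$. Conversely, $(\eps_0,\eps_1)$ determines the ray, and hence the sequence. On sequences with $n_0\le n_i<n_0+d$, the coding is therefore a homeomorphism conjugating the shift to the return map. Return times are bounded on this compact set, so the flow has positive entropy. This proves (a).

The contraction applies equally to a finite chain $\eps_1,\dots,\eps_{L-1}$ with $\eps_0,\eps_L\in[-\delta,\delta]$ prescribed. Taking $\eps_L<0$ proves (b).

For (c), restrict the conserved function to $\cO$ and call it $h(\eps,\eps')$. By continuity, $h(0,\eps')$ equals the value $h_\Gamma$ on $\Gamma$. Fix a small $\eps'$ and solve the chain with $\eps_0=0$, $\eps_2=\eps'$ and $n_1=n$. This gives positive numbers $\eps_1^{(n)}\to0$ with
\[
h(\eps_1^{(n)},\eps')=h(0,\eps_1^{(n)})=h_\Gamma .
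\]
By analyticity $h\equiv h_\Gamma$. Flowing backwards, the conserved function is constant on open sets arbitrarily close to $\Gamma$, and hence in a neighbourhood of $\Gamma$.
\end{proof}

\section{Parameter ranges of the chaotic motion}\label{ranges}

By Eq.~\eqref{jump}, a homoclinic ray with just one reflection must have $p=u/G+v/F=0$ there. Its reflection point is therefore a zero of
\begin{equation}\label{Z}
Z(x)=X(x)-\frac{G(x)^2}{F(x)^2}\,Y(x),\qquad Q=Q_c .
\end{equation}
The converse lets us find such rays without integrating the equations of motion.

\begin{lemma}\label{lem:normal}
Assume (S1), (S2) and $Q_c<Q_b$. Let $x_0\in(x_1,x_2)$ be a zero of $Z$, with $F>0$ and $W>Q_c$ on $(y_\ps,x_0]$. Then there is a homoclinic ray with one reflection, at $x_0$. It is transverse if the zero is simple.
\end{lemma}

\begin{proof}
Take the ray arriving at $x=y=x_0$ with $u=-\sqrt X$ and $v=\sqrt Y$. It has $p=0$. Traced backwards, $y$ decreases monotonically to $y_\ps$, and by (ii) the ray does not meet the boundary again. By \eqref{nu}, the reflection reverses both $p_x$ and $p_y$. Since $\mathcal H$ is even in these momenta, the ray retraces its path in the $(x,y)$-plane and returns to $\Gamma$.

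As $u\neq0$, the nearby rays of the unstable manifold can be labelled by their arrival point $x$. They have $p(x)=\sqrt Y/F-\sqrt X/G$, which is $Z(x)$ times a non-vanishing analytic function. By \eqref{jump}, the same is true of $\eps'$.
\end{proof}

\subsection{Non-rotating black holes: one reflection}

Let $a=0$, with any admissible charge, so that $F=k-G$ as polynomials. The polynomial $P$ has a zero in $(y_h,-1)$ and, if $e\ne0$, another below $y_h$. All zeros of $G$ are thus real and simple. By Rolle's theorem, $G$ has one non-degenerate critical point between each pair of neighbouring zeros, and no others. We denote its maximum in $(-1,1)$ and its minimum in $(y_h,-1)$ by
\[
g=G(x_\pc)>0,\qquad -w=G(y_\ps)<0 .
\]
The surface $y=y_\ps$ is the photon surface. For $e=0$, in the notation of Ref.~\cite{Lim},
\begin{equation}\label{Omega}
g=-\Omega_-,\qquad w=\Omega_+,\qquad \Omega_\pm=\frac{1-36m^2A^2\pm(1+12m^2A^2)^{3/2}}{54m^2A^2}.
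\end{equation}

From now on, $\xi$ and $\eta$ denote the values on the photon surface:
\[
\xi=\frac{E^2}{Q_c}=k+w,\qquad \eta=\frac{\Phi^2}{Q_c}=\xi\,\frac{\Phi^2}{E^2}.
\]
So $\eta$ measures the squared impact parameter and does not change at reflections. Conditions (S1) and (S2) hold for $0<\eta<g$, and the photon surface carries no orbit with $\eta>g$. Also $Q_c<Q_b$, because $w>0$. For $Q=Q_c$,
\[
X=Q_c(G-\eta),\qquad Y=Q_c(G+w)=Q_c(\xi-F).
\]
In particular $Y>0$ on $(y_\ps,1]$.

Put $\rho=G(x)/F(x)$, which is an increasing function of $G$. Since $G+\rho^2F=k\rho$, Eq.~\eqref{Z} becomes
\begin{equation}\label{quad}
Z/Q_c=G-\eta-\rho^2(G+w)=k\rho-\xi\rho^2-\eta .
\end{equation}
Let $\eta_*$ be the maximum of $k\rho-\xi\rho^2$ on the boundary of the exterior region. The middle expression in \eqref{quad} shows that $\eta_*<g$. There are two cases.

\textbf{Case 1, $k\le g$.} There is an acceleration horizon at the first zero $b>-1$ of $F$. The boundary is $-1<x<b$, on which $\rho$ increases from $0$ to $\infty$. Hence
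\[
\eta_*=\frac{k^2}{4\xi},\qquad\text{and $\eta<\eta_*$ means}\qquad \frac{|\Phi|}{E}<\frac{1}{2(1+A^2\ell^2w)} .
\]
This case contains all the AdS spacetimes considered in Ref.~\cite{Lim}.

\textbf{Case 2, $k>g$.} This is slow acceleration. The boundary is $-1<x<1$, on which $\rho$ rises from $0$ to $\rho_{\max}=g/(k-g)$ at $x_\pc$ and then falls back to $0$. Hence
\[
\eta_*=\begin{cases}k^2/(4\xi),&\rho_{\max}\ge k/(2\xi),\\ k\rho_{\max}-\xi\rho_{\max}^2,&\rho_{\max}<k/(2\xi).\end{cases}
\]

In both cases, for $0<\eta<\eta_*$ the smaller root of \eqref{quad} is simple, and it is attained at a boundary point $x_0<x_\pc$, where $\dif\rho/\dif x>0$. At this point $X=\rho^2Y>0$, so $x_0\in(x_1,x_2)$. For $\eta>\eta_*$, the function $Z$ has no zero on the boundary. Lemma~\ref{lem:normal} gives the following.

\begin{theorem}\label{thm:one}
Let $a=0$. For every $0<\eta<\eta_*$ there is a transverse homoclinic ray with one reflection, at the point $x_0<x_\pc$ where
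\[
\frac{G(x_0)}{F(x_0)}=\frac{k-\sqrt{k^2-4\xi\eta}}{2\xi}.
\]
For $\eta>\eta_*$, the exterior region has no homoclinic ray with only one reflection.
\end{theorem}

\subsection{Slow acceleration: several reflections}

In Case 2 we can go beyond $\eta_*$ by allowing more reflections.

\begin{theorem}\label{thm:slow}
Let $a=0$ and $k>g$. There is a set $\cE\subset[\eta_*,g)$, with no accumulation point in $(0,g)$, such that $\Gamma$ has a transverse homoclinic ray for every $\eta\in(0,g)\setminus\cE$.
\end{theorem}

Steps 2 and 3 below follow the area and spiralling arguments of McGehee \cite{McGehee} and Conley \cite{Conley}; see also de Paulo and Salom\~ao \cite{dPS}. Those arguments leave open the possibility that the stable and unstable manifolds coincide. Step 4 uses Theorem~\ref{thm:one} to restrict this possibility.

\begin{proof}
Set $E=1$ and $\Phi>0$.

\emph{Step 1: the bounce map.} Reflections are labelled by the points of
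\[
\cD=\{(x,p):\ -1<x<1,\ \nu^2>0\},
\]
with $\nu^2$ given by \eqref{nu}. This set is bounded, since $F\ge k-g>0$ and $G>F\Phi^2$ on it. Define
\[
\cS=\{Q_+<Q_c\},\qquad \cU=\{Q_-<Q_c\}.
\]
By (ii), a departing ray with $Q<Q_b$ has $v=-\sqrt Y$. Hence $(x,p_x)$ are analytic coordinates on $\{Q_+<Q_b\}$. In these coordinates $\overline\cS$ is the set $Gp_x^2+\Phi^2/G\le Q_c$, which is a closed disc with analytic boundary. By time reversal, $\cU$ is the image of $\cS$ under $p\mapsto-p$. The two discs therefore have equal area.

Rays leaving $\cS$ fall directly into the black hole. The flow carries a neighbourhood of $\partial\cS$ diffeomorphically onto a neighbourhood of the circle $\eps=0$ in $\cI$, without further reflection. The backward flow does the same for $\partial\cU$ and $\cO$. We use $(\eps,\theta)$ as coordinates on these neighbourhoods.

A ray leaving with $Q>Q_c$ has
\[
X=Q\left(G-\Phi^2/Q\right),\qquad Y=Q\left(G-(k-1/Q)\right),
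\]
and both subtracted constants exceed $-w$. On $(y_\ps,\infty)$, the function $G$ rises from $-w$ to $g$ and then falls to $-\infty$. So $x$ and $y$ oscillate in two nested bounded intervals. The coordinate with the larger interval reaches both its endpoints, which forces $x-y$ to vanish again. By (i) and time reversal, the map from one reflection to the next is an analytic bijection
\[
T:\cD\setminus\overline\cS\longrightarrow\cD\setminus\overline\cU .
\]
It preserves $\dif x\wedge\dif p$, which is the restriction of the symplectic form to the boundary.

\emph{Step 2: the first meeting.} As long as the iterates $T^n\overline\cU$ avoid $\overline\cS$, they are defined and pairwise disjoint, because $T$ is injective and its image misses $\overline\cU$. They have equal positive areas, and $\cD$ has finite area. So there is a least $n\ge0$ for which $T^n\overline\cU$ meets $\overline\cS$. The map $T^n$ is an analytic diffeomorphism on a neighbourhood of $\overline\cU$. Define
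\[
\cE=\{\eta\in(0,g):\ T^n(\partial\cU)=\partial\cS\}.
\]
If $\eta\in\cE$, every ray leaving $\partial\cU$ lands on $\partial\cS$ at step $n$, and no homoclinic ray is transverse. By Theorem~\ref{thm:one}, $\cE\subset[\eta_*,g)$.

\emph{Step 3: transversality outside $\cE$.} Let $\eta\notin\cE$. The closed discs $T^n\overline\cU$ and $\overline\cS$ are distinct, intersect, and have equal area. Hence neither contains the other, and their boundaries meet. By analyticity they meet in finitely many points.

There is therefore an arc $\alpha\subset T^n(\partial\cU)$ which lies outside $\overline\cS$ and ends on $\partial\cS$. Similarly, a short arc of $\partial\cS$ lies outside $T^n\overline\cU$ and ends on its boundary. Pulling this arc back by $T^{-n}$ gives an arc $\beta$ of the stable manifold, which lies outside $\overline\cU$ and ends on $\partial\cU$.

Near their endpoints the arcs are graphs $\theta=\theta_\alpha(\eps)$ and $\theta=\theta_\beta(\eps)$ over small $\eps>0$. Each function is analytic in some root of $\eps$, so $\eps\theta_\alpha'\to0$ and $\eps\theta_\beta'\to0$. The curve $T\alpha$ meets $\beta$ when
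\[
\theta_\alpha(\eps)+\Psi(\eps)-\theta_\beta(\eps)\in\mathbb Z .
\]
By \eqref{twist}, the left side tends to infinity as $\eps\to0^+$ and has non-zero derivative for small $\eps$. There are thus infinitely many simple solutions, and each gives a transverse homoclinic ray.

\emph{Step 4: $\cE$ is discrete.} Transverse homoclinic rays persist under small changes of $\eta$. By Steps 2 and 3, $\cE$ is therefore closed in $(0,g)$.

Let $\eta_0\in\cE$, with first meeting at step $n$. For $\eta$ near $\eta_0$, the earlier iterates still avoid $\overline\cS$, and $T^n\cU$ still meets $\cS$. So $n$ is unchanged. Parametrise $\partial\cU$ by $\theta$, and let $\Delta(\eta,\theta)$ be the value of $Q_+-Q_c$ at the image of this point under $T^n$. The function $\Delta$ is analytic, and a nearby $\eta$ belongs to $\cE$ exactly when $\Delta(\eta,\cdot)\equiv0$.

If $\eta_0$ is not isolated in $\cE$, then each $\Delta(\cdot,\theta)$ has a non-isolated zero and vanishes identically. So $\cE$ contains a neighbourhood of $\eta_0$. The set of non-isolated points of $\cE$ is thus both open and closed in $(0,g)$. It does not meet $(0,\eta_*)$, and is therefore empty.
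\end{proof}

\subsection{Rotating black holes}

We now allow any parameters satisfying \eqref{assume}. Set $E=1$ and consider first $j=0$, for which
\[
M=1+\sigma^2y^2,\qquad N=-\sigma(1-x^2).
\]
The function $W$ tends to infinity at $y_h$, and
\[
\frac{W'(-1)}{W(-1)}=\frac{2(P_0-k\sigma^2)}{k(1+\sigma^2)}>0 .
\]
So its minimum $Q_c$ over $(y_h,-1]$ is attained only in the interior. For $Q=Q_c$ we have $Y\ge0$ on this interval, and the zeros of $Y$ there have even multiplicity.

The polynomial $Y$ has degree at most four, and its odd part is $-2mAQ_c(y^3-y)$. If it had four negative zeros, counted with multiplicity, all its coefficients would have the same sign. But those of $y^3$ and $y$ have opposite signs. Hence $Y$ has exactly one zero in the interval, and it is double. This proves (S1).

Next, by \eqref{assume} and \eqref{convex}, on $(y_h,-1]$ we have
\[
\sigma^2F<P_0\left[\sigma^2(y^2-1)+1+\sigma^2y^2\right]\le P_0M^2 .
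\]
Evaluating this at $y_\ps$ gives $P_0Q_c>\sigma^2$. Using \eqref{convex} again, for $|x|\le1$,
\[
\frac{X}{1-x^2}=Q_c\left(P-k\sigma^2x^2\right)-\sigma^2(1-x^2)\ge Q_c(P_0-k\sigma^2x^2)-\sigma^2(1-x^2).
\]
The last expression is linear in $x^2$, and it is positive at $x^2=0$ and $x^2=1$. So $X$ has simple zeros at $\pm1$ and is positive between them. Also $X(-1)=0<Y(-1)$, which gives $Q_c<Q_b$ by \eqref{ident}.

Now let $j$ be small and non-zero. The non-degenerate minimum of $W$ persists, so (S1) still holds. We also retain $Q_c<Q_b$, as well as $F>0$ and $W>Q_c$ on $(y_\ps,-1+\delta]$ for some fixed $\delta>0$. Since $X(\pm1)=-j^2<0$, the two simple zeros of $X$ move into $(-1,1)$. This gives (S2).

Finally, at $j=0$ we have $Z(-1)=0$ and $Z'(-1)=X'(-1)>0$, while for $j\neq0$ we have $Z(-1)=-j^2$. By the implicit function theorem, $Z$ has a simple zero $x_0$ slightly greater than $-1$. At this point $X=G^2Y/F^2>0$, so Lemma~\ref{lem:normal} applies.

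\begin{theorem}\label{thm:rot}
For every accelerating AdS black hole \eqref{metric} satisfying \eqref{assume}, there is a $j_0>0$ such that a transverse homoclinic ray exists whenever $0<|j|/E<j_0$. All the conclusions of Proposition~\ref{prop:code} hold at these values.
\end{theorem}

For $A=0$, the boundary of Kerr--Newman--AdS is the coordinate surface $1/r=0$. A reflection then reverses only the radial momentum, and the Carter constant is conserved. Within this family of black holes, reflected light is thus analytically integrable if and only if the acceleration vanishes.

\section{Periodic orbits}\label{closed}

We return to the vacuum metric, $a=e=0$ with $0<2mA<1$. The cosmological constant may now have either sign or vanish, provided $k+w>0$, so that the photon surface lies in a static region. Rescale $\lambda$ so that $Q=1$, and take $\Phi=\sqrt\eta$. The period of a polar oscillation and the azimuthal advance during it are
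\[
J(\eta)=\oint\frac{\dif x}{\sqrt{G-\eta}},\qquad \Theta(\eta)=\oint\frac{\sqrt\eta\,\dif x}{G\sqrt{G-\eta}},\qquad 0<\eta<g .
\]
If $\phi$ has period $\Delta\phi$, the orbit closes exactly when $q=\Theta/\Delta\phi$ is rational.

Both integrals may be taken on a complex loop around $[x_1,x_2]$ enclosing no zero of $G$, and may then be differentiated under the integral sign. Since
\[
\frac{\partial}{\partial\eta}\frac{\sqrt\eta}{G\sqrt{G-\eta}}=\frac{1}{2\sqrt\eta\,(G-\eta)^{3/2}},
\]
we obtain
\begin{equation}\label{ThetaJ}
\Theta'(\eta)=\frac{J'(\eta)}{\sqrt\eta}.
\end{equation}

The function $J$ is the period of a cubic oscillator, whose hypergeometric form is classical. To fix the constants, put $\mu=\sqrt{1+12m^2A^2}$ and $\zeta=x-x_\pc$. Then $G=g-z^2$ with $z=\zeta\sqrt{\mu+2mA\zeta}$, and
\[
J=2\int_{-\pi/2}^{\pi/2}\zeta'\big(\sqrt{g-\eta}\,\sin\psi\big)\,\dif\psi .
\]
By Lagrange inversion, the coefficient of $z^{2n}$ in $\zeta'(z)$ is $(n+\frac12)_{2n}(2mA)^{2n}\mu^{-3n-1/2}/(2n)!$, where $(\cdot)_n$ is the rising factorial. We integrate term by term, using $(\frac12)_{3n}=27^n(\frac16)_n(\frac12)_n(\frac56)_n$ and $g+w=\mu^3/(27m^2A^2)$. The result is
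\[
J(\eta)=\frac{2\pi}{\sqrt\mu}\;{}_2F_1\!\left(\frac16,\frac56;1;\frac{g-\eta}{g+w}\right),
\]
first for $\eta$ near $g$, and then on $(0,g)$ by analyticity. The series has positive coefficients, so $J'<0$. By \eqref{ThetaJ}, $\Theta$ is strictly decreasing.

As $\eta\to g$, we have $\Theta\to J(g)/\sqrt g=2\pi/\sqrt{\mu g}$. As $\eta\to0$, the part of the integral away from the poles $x=\pm1$ is $O(\sqrt\eta)$. Near each pole we use $G$ as the integration variable, and the contribution tends to
\[
\frac{2}{|G'(\pm1)|}\int_\eta^\infty\frac{\sqrt\eta\,\dif G}{G\sqrt{G-\eta}}=\frac{\pi}{1\pm2mA}.
\]
Hence $\Theta\to2\pi/(1-4m^2A^2)$, and we have proved the following.

\begin{theorem}\label{thm:periodic}
Apart from the circular orbit, the periodic orbits with $\Phi\ne0$ on the photon surface are in one-to-one correspondence with the rational numbers $q$ satisfying
\[
\frac{2\pi}{\sqrt{\mu g}}<q\,\Delta\phi<\frac{2\pi}{1-4m^2A^2},
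\]
up to rotation about the axis and reversal of direction. The orbit labelled $q$ has the unique $\eta\in(0,g)$ with $\Theta(\eta)=q\,\Delta\phi$. This classification does not depend on $\Lambda$.
\end{theorem}

For instance, if $\Delta\phi=2\pi$ there is always exactly one such orbit with $q=1$, because $\mu>1$ and $g>1$.

In AdS there are also closed rays that touch infinity. Take a sufficiently short closed interval of positive length in $(0,\eta_*)$. On it, the constants in Proposition~\ref{prop:code} can be chosen uniformly, and the ray with constant itinerary $n_i=n$ depends continuously on $\eta$. In one period this ray is reflected once and makes $n+O(1)$ polar oscillations, with $Q\to Q_c$ as $n\to\infty$. Its azimuthal advance is therefore $n[\Theta(\eta)+o(1)]$, uniformly on the interval. Since $\Theta$ is strictly monotone, for large $n$ this advance passes through an integer multiple of $\Delta\phi$. The values of $\eta$ admitting a spatially closed ray with one reflection per period are thus dense in $(0,\eta_*)$.

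\section{Conclusion}\label{conclusion}

In this paper we have followed light rays in the AdS C-metric through their reflections at infinity. The boundary $x=y$ is not a level surface of either separating coordinate, so a reflection exchanges momentum between the polar and radial motions and changes $Q$. Together with the instability of the spherical photon orbits, this produces chaos for every non-zero acceleration. In Schwarzschild--AdS, a ray sent in from infinity off the critical impact parameter is either captured at once or bounces forever. With acceleration, it can bounce any prescribed number of times before capture.

Some questions remain open. We have not shown that the discrete set $\cE$ in Theorem~\ref{thm:slow} is empty, and we know of no point in it. When there is an acceleration horizon, our results for $a=0$ cover only $\eta<\eta_*$. With rotation they cover only small axial angular momentum. It would also be interesting to find how the trapped rays constructed here appear in the quasi-normal spectrum and in boundary correlators.

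\end{document}
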